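\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sing}{Sing}

\title{Orbifold modifications by blowing up a discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ou's theorem that a compact complex variety with quotient singularities in codimension two has a projective orbifold modification which is an isomorphism in codimension two. The proof shows more: every reduced compact complex space has a projective orbifold modification which is an isomorphism over its entire orbifold locus. This was left open by Koll\'ar and Ou.
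\end{abstract}

\maketitle

\section{Introduction}

All complex spaces are reduced. A point $x$ of a complex space $X$ is a \emph{quotient singularity} if it has a neighbourhood isomorphic to $B/G$, where $B\subset\C^n$ is a ball centred at $0$, the group $G\subset U(n)$ is finite, and $x$ is the image of $0$. Smooth points are included. By the Chevalley--Shephard--Todd theorem we may, and always do, take $G$ without pseudo-reflections. The quotient singularities form an open set $X_{\orb}\subset X$. A proper morphism is \emph{projective} if it admits a relatively ample line bundle.

\begin{theorem}\label{main}
Let $X$ be a compact complex space. There is a projective bimeromorphic morphism $\varphi\colon Y\to X$ such that $Y$ has only quotient singularities and $\varphi$ is an isomorphism over $X_{\orb}$.
\end{theorem}

\begin{corollary}[{Ou \cite[Theorem 1.2]{Ou}}]\label{ou}
Let $X$ be a compact complex variety which has quotient singularities outside a closed analytic subset $V$ of codimension at least $3$. There is a projective bimeromorphic morphism $\varphi\colon Y\to X$ such that $Y$ has quotient singularities and the indeterminacy locus of $\varphi^{-1}$ has codimension at least $3$.
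\end{corollary}

The corollary is immediate, since the indeterminacy locus lies in $X\setminus X_{\orb}\subset V$.

\subsection*{Previous results}
For projective $X$, Theorem~\ref{main} is due to Xu \cite[Section 3]{LT}, who applies geometric invariant theory to the frame bundle. Ou \cite{Ou} proved Corollary~\ref{ou} using the analytic minimal model program and a case-by-case study of families of Du Val singularities.

Koll\'ar and Ou \cite{KO} found a much shorter proof of a stronger statement. Their modification is an isomorphism over the smooth locus, and over a given Zariski open subset of $\Sing X$ along which $X$ is locally the product of a manifold and an \emph{isolated} quotient singularity. They construct a tubular neighbourhood using Whitney equisingularity, a real analytic retraction and the {\L}ojasiewicz inequality. They then separate the components of $\Sing X$ by a constrained resolution, choose compatible covers through characteristic subgroups of local fundamental groups, and extend the resulting modifications across a normal crossing divisor. They note that the analytic statement without the local product assumption remains open.

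\subsection*{What is new}
Theorem~\ref{main} removes that assumption, and its proof needs none of the constructions just listed. From \cite{Ou,KO} we keep only the final step: given compatible local Galois covers, resolve them canonically and glue the quotients. Most of the work in those papers goes into finding the covers. Here we write them down.

Take $n=\dim X$ local symmetric differentials $f_1,\dots,f_n$, and solve the equations
\[
f_1(v)=\dots=f_n(v)=1
\]
for a tangent vector $v$. Where a discriminant $\Delta(f)$ does not vanish, the solutions form a finite cover. This cover is smooth over a quotient singularity, because the local group acts freely on the solutions. One normalized blow-up makes the sheaf generated by all the $\Delta(f)$ invertible, and then such a cover exists near every point. Two choices of $f$ can be joined by a path, so they give locally isomorphic covers. The argument uses no stratification of $\Sing X$.

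Using tangent vectors to make the local groups act freely is akin to Xu's use of frames. Making a discriminant principal was suggested by flattening and reduced fibre theorems such as \cite{BLR}, but no such theorem is used.

\section{Standard tools}

We use the following two published theorems, on which the proofs in \cite{Ou,KO} also rely.

\medskip\noindent
\textbf{(A) Extension of covers} (Grauert--Remmert; see \cite[XII, 5.3--5.4]{SGA}).
\emph{Let $W$ be a normal complex space and $W^\circ$ the complement of a nowhere dense closed analytic subset. Every finite unramified cover $P^\circ\to W^\circ$ extends to a finite morphism $P\to W$, with $P$ normal and $P^\circ$ dense in $P$. Every isomorphism of covers of $W^\circ$ extends uniquely to an isomorphism of such extensions.}

\medskip\noindent
\textbf{(B) Canonical resolution} (Bierstone--Milman \cite[Section 13]{BM}; see also \cite[1.11]{BM2}).
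\emph{Let $P$ be a relatively compact open subset of a complex space. There is a finite sequence of blow-ups $r\colon\widetilde P\to P$, with centres lying over $\Sing P$, such that $\widetilde P$ is smooth. Every isomorphism between two open subsets of $P$ lifts through the whole sequence, preserving the centres.}

\medskip
These lifts are unique, since $r$ is bimeromorphic. Let $E_j$ be the pullback to $\widetilde P$ of the exceptional divisor of the $j$th blow-up, and put $E=\sum a_jE_j$ with integers $a_1\gg a_2\gg\dots>0$. Then
\begin{equation}\label{E}
\text{$-E$ is $r$-ample, and all the lifts in (B) preserve $E$.}
\end{equation}
(To choose the $a_j$ uniformly, apply (B) to a relatively compact neighbourhood of $\overline P$ and restrict to $P$.)

The other facts we use are textbook material; see \cite{GR}, \cite{Ca} and \cite[Section 1]{Na} for background. On a normal space, sections of a reflexive coherent sheaf extend uniquely across analytic sets of codimension at least $2$. A finite bimeromorphic morphism onto a normal space is an isomorphism. The quotient of a complex manifold by a finite group is a complex space with quotient singularities. Relative ampleness for a proper map can be checked on fibres, and ampleness on a compact space can be checked after a finite surjective pullback. A composition of projective morphisms of compact spaces is projective.

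\section{A discriminant}

Fix integers $n,k\ge1$. Put $d=k^n$ and $\one=(1,\dots,1)\in\C^n$, and let $\Gamma$ be the symmetric group on $d$ letters. Let $M$ be the vector space of maps $f=(f_1,\dots,f_n)\colon\C^n\to\C^n$ whose components are homogeneous polynomials of degree $k$ in $z_1,\dots,z_n$. Define a polynomial function on $M$ by
\[
\Delta(f)=\Res\bigl(f_1-z_0^k,\ \dots,\ f_n-z_0^k,\ z_0\Jac f\bigr),
\qquad \Jac f=\det(\partial f_i/\partial z_j).
\]
Here $\Res$ is the classical resultant of $n+1$ forms in $z_0,\dots,z_n$; see \cite[Chapter 13]{GKZ} and \cite{Jo}. For forms of degrees $e_0,\dots,e_n$, it vanishes exactly when they have a common zero in $\PP^n$. It is homogeneous of degree $\prod_{j\ne i}e_j$ in the $i$th form, and a linear substitution $A$ of the variables multiplies it by $(\det A)^{e_0\cdots e_n}$. Since $\Jac(f\circ A)=(\det A)\,(\Jac f)\circ A$, we get
\begin{equation}\label{weight}
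\Delta(f\circ A)=(\det A)^N\Delta(f)\quad\text{for }A\in\GL_n(\C),
\qquad N=d\,\bigl(n(k-1)+2\bigr).
\end{equation}

\begin{lemma}\label{linear}
\leavevmode
\begin{enumerate}
\item[(a)] If $\Delta(f)\neq0$, then $f(v)=\one$ has exactly $d$ solutions. The orderings $(v_1,\dots,v_d)$ of these solutions form a principal $\Gamma$-bundle over $\{\Delta\ne0\}\subset M$.
\item[(b)] Suppose that $\Delta(f)\ne0$ and $f\circ A=f$ for some $A\in\GL_n(\C)$. If $A$ fixes a solution of $f(v)=\one$, then $A$ is the identity.
\item[(c)] If $G\subset\GL_n(\C)$ is a finite group of order dividing $k$, there is a $G$-invariant $h\in M$ with $\Delta(h)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Considering common zeros with $z_0=0$ and with $z_0=1$, we see that $\Delta(f)\neq0$ if and only if $f^{-1}(0)=\{0\}$ and $\one$ is a regular value of $f$.

(a) The $n$ hypersurfaces $f_i=z_0^k$ in $\PP^n$ have no common point at infinity and meet transversally. By B\'ezout's theorem they meet in $d$ points. By the implicit function theorem these points locally depend holomorphically on $f$.

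(b) The map $f$ is injective near the fixed solution, so $f\circ A=f$ forces $A$ to be the identity near that point. As $A$ is linear, it is the identity.

(c) We use the classical norms of linear forms. Given $v\ne0$, choose a linear form $\ell$ with no zero on the orbit $Gv$. Then $\prod_{A\in G}(\ell\circ A)^{k/|G|}$ is an invariant form of degree $k$ which does not vanish at $v$. So the invariant forms of degree $k$ have no base point on $\PP^{n-1}$, and $n$ general ones $f_1,\dots,f_n$ have no common zero there. By Sard's theorem, $f$ has a regular value $(c_1,\dots,c_n)$ with all $c_i\ne0$. Take $h_i=f_i/c_i$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The normalization of $X$ is finite, hence projective, and it is an isomorphism over $X_{\orb}$. So we may assume that $X$ is normal, of pure dimension $n\geq1$.

Fix $k\ge1$, and let $X_k\subset X_{\orb}$ be the set of points with a chart $B/G$ such that $|G|$ divides $k$. It contains $X_{\reg}$. It is open, because the other points of $B/G$ have charts whose groups are subgroups of $G$. In Steps 1--4 we construct $Y\to X$ which is an isomorphism over $X_k$. In Step 5 we show that $X_k=X_{\orb}$ for some $k$.

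\subsection*{Step 1: the blow-up}
Consider the reflexive coherent sheaves
\[
\cF=\bigl((\Sym^k\Omega^1_X)^{**}\bigr)^{\oplus n},
\qquad
\cK=\bigl((\Omega^n_X)^{\otimes N}\bigr)^{**}.
\]
At a smooth point $x$, a local section $f$ of $\cF$ gives a homogeneous polynomial map $f_x\colon T_xX\to\C^n$ of degree $k$. By \eqref{weight}, the expression $\Delta(f_x)\,(dz_1\wedge\dots\wedge dz_n)^{\otimes N}$ is independent of the local coordinates $z_i$. It therefore defines a section of $\cK$ on the smooth locus, which extends across $\Sing X$. We call this section $\Delta(f)$.

Let $\cJ\subset\cK$ be the $\cO_X$-submodule generated by the $\Delta(f)$, for all local sections $f$ of $\cF$. For local sections $s_1,\dots,s_m$ of $\cF$ we have a polynomial identity
\begin{equation}\label{coeff}
\Delta(t_1s_1+\dots+t_ms_m)=\sum_\alpha t^\alpha c_\alpha,
\qquad\text{where the $c_\alpha$ are sections of $\cJ$.}
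\end{equation}
Indeed, by interpolation each coefficient $c_\alpha$ is a $\C$-linear combination of finitely many values of the left side at points $t\in\C^m$. The identity remains true when the $t_i$ are holomorphic functions. So if the $s_i$ generate $\cF$ on an open set, the $c_\alpha$ generate $\cJ$ there. Hence $\cJ$ is coherent.

Let $x\in X_k$, with chart $q\colon B\to B/G$. Since $G$ has no pseudo-reflections, it acts freely outside a set of codimension at least $2$. Thus $q^*$ identifies $\cF_x$ and $\cK_x$ with the $G$-invariant germs at $0$ of the corresponding sheaves on $B$, compatibly with $\Delta$. View the map $h$ of Lemma~\ref{linear}(c) as a tuple of symmetric differentials on $B$ with constant coefficients. Then $h\in\cF_x$, and $\Delta(h)$ is an invariant pluricanonical form with no zero on $B$. Every invariant germ of $(\Omega_B^n)^{\otimes N}$ is an invariant function times $\Delta(h)$, so
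\begin{equation}\label{free}
\cJ_x=\cK_x=\cO_{X,x}\cdot\Delta(h)\qquad\text{for }x\in X_k.
\end{equation}

Let the ideal $\cI\subset\cO_X$ be the image of the pairing $\cJ\otimes\cK^*\to\cO_X$, and let
\[
\pi\colon X'\to X
\]
be the normalized blow-up of $\cI$. It is projective, and by \eqref{free} it is an isomorphism over $X_k$. We regard $X_{\reg}\subset X_k$ as open subsets of $X'$, and write $W^\circ=W\cap X_{\reg}$ for $W\subset X'$ open.

Locally, $\cJ$ and $\cK^*$ are fractional ideals with product $\cI$. A factor of an invertible fractional ideal is invertible. Since $\cI\cdot\cO_{X'}$ is invertible, so is
\[
\cL=\cJ\cdot\cO_{X'}=\pi^*\cJ/\text{torsion}.
\]

\subsection*{Step 2: the covers}
For a section $f$ of $\cF$ over an open set $U\subset X$, let
\[
W_f=\{y\in\pi^{-1}(U):\ \Delta(f)\text{ generates }\cL_y\}.
\]
These open sets cover $X'$: the $\Delta(f)$ together generate $\cL_y$, which is free of rank one over a local ring, so one of them generates it.

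For $x\in W_f^\circ$ we have $\Delta(f_x)\ne0$ by \eqref{free}. By Lemma~\ref{linear}(a),
\[
P_f^\circ=\bigl\{(x,v_1,\dots,v_d):\ x\in W_f^\circ,\ \text{the }v_i\in T_xX\text{ are distinct},\ f_x(v_i)=\one\bigr\}
\]
is a principal $\Gamma$-bundle over $W_f^\circ$, possibly disconnected. By (A) it extends, together with its $\Gamma$-action, to a finite morphism $P_f\to W_f$ with $P_f$ normal. The map $P_f/\Gamma\to W_f$ is finite and bimeromorphic, so $P_f/\Gamma=W_f$.

\begin{lemma}\label{smooth}
The space $P_f$ is smooth over $W_f\cap X_k$.
\end{lemma}

\begin{proof}
Let $x\in W_f\cap X_k$, with chart $q\colon B\to B/G$. By \eqref{free}, $\Delta(f)$ is a unit times $\Delta(h)$ near $x$. After shrinking $B$, the form $\Delta(q^*f)$ therefore has no zero on $B$. By Lemma~\ref{linear}(a), the ordered solutions of $q^*f=\one$ form an unramified cover $Q\to B$. In particular $Q$ is a manifold.

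As $q^*f$ is invariant, $G$ acts on $Q$ by $A(b,v_1,\dots,v_d)=(Ab,Av_1,\dots,Av_d)$. If $A$ fixes this point, then $(q^*f)_b\circ A=(q^*f)_b$ and $Av_1=v_1$, so $A$ is the identity by Lemma~\ref{linear}(b). Thus the action is free, and $Q/G$ is a manifold, finite over $B/G$. It agrees with $P_f$ over the image of the set where $G$ acts freely on $B$. By (A) it agrees with $P_f$ over all of $B/G$.
\end{proof}

\begin{lemma}\label{unique}
Every point $y\in W_f\cap W_g$ has a neighbourhood $W$ over which $P_f$ and $P_g$ are $\Gamma$-equivariantly isomorphic.
\end{lemma}

\begin{proof}
For $t\in\C$ put $f^t=(1-t)f+tg$. By \eqref{coeff}, near $y$ we have an equality of sections of $\cL$
\[
\Delta(f^t)=u(\,\cdot\,,t)\,\Delta(f),
\]
where $u$ is a polynomial in $t$ whose coefficients are holomorphic functions near $y$. The polynomial $u(y,\cdot)$ is nonzero at $0$ and at $1$. Choose a path $\gamma\colon[0,1]\to\C$ from $0$ to $1$ which avoids its finitely many zeros. By compactness of the path, $y$ has an open neighbourhood $W\subset W_f\cap W_g$ such that $u$ has no zero on $W\times\gamma([0,1])$.

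Hence $\Delta(f^{\gamma(s)}_x)\neq0$ for all $(x,s)\in W^\circ\times[0,1]$. By Lemma~\ref{linear}(a), the ordered solutions of $f_x^{\gamma(s)}=\one$ form a principal $\Gamma$-bundle over $W^\circ\times[0,1]$. Lifting the paths $\{x\}\times[0,1]$ gives an equivariant isomorphism between its two ends, which are $P_f^\circ|_{W^\circ}$ and $P_g^\circ|_{W^\circ}$. This is an isomorphism of unramified covers, so it is holomorphic. By (A) it extends equivariantly over $W$.
\end{proof}

\subsection*{Step 3: resolving and gluing}
Cover the compact space $X'$ by finitely many open sets $W_i$, each relatively compact in some $W_f$. Let $P_i\to W_i$ be the restriction of the corresponding $P_f$. Apply (B) once, to the disjoint union $P=\coprod P_i$, obtaining $\widetilde P=\coprod\widetilde P_i$. The action of $\Gamma$ lifts to $\widetilde P$. Put
\[
Y_i=\widetilde P_i/\Gamma\longrightarrow P_i/\Gamma=W_i .
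\]
The space $Y_i$ has quotient singularities, and $Y_i\to W_i$ is proper and bimeromorphic. By Lemma~\ref{smooth} it is an isomorphism over $W_i\cap X_k$.

Each point of $W_i\cap W_j$ has a neighbourhood $W$ over which Lemma~\ref{unique} gives an equivariant isomorphism $P_i|_W\cong P_j|_W$. This is an isomorphism between open subsets of $P$, so it lifts to $\widetilde P$. The lift is equivariant, by uniqueness of lifts, and induces an isomorphism $Y_i|_W\cong Y_j|_W$ over $W$.

There is at most one isomorphism $Y_i|_W\cong Y_j|_W$ over $W$, since it must be the identity on the dense open subset $W^\circ$. So these local isomorphisms agree on overlaps and satisfy the cocycle condition. The $Y_i$ therefore glue to a proper bimeromorphic morphism $\psi\colon Y\to X'$. The space $Y$ has quotient singularities, and $\varphi=\pi\circ\psi$ is an isomorphism over $X_k$.

\subsection*{Step 4: projectivity}
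The divisor $E$ of \eqref{E} is $\Gamma$-invariant. If $e$ is an equation for $E$ near a $\Gamma$-orbit, then $\prod_{\sigma\in\Gamma}\sigma^*e$ is an invariant equation for $|\Gamma|E$. So there is a unique effective Cartier divisor $D_i$ on $Y_i$ whose pullback to $\widetilde P_i$ is $|\Gamma|E$. The lifts used in Step 3 preserve $E$, so the $D_i$ glue to a Cartier divisor $D$ on $Y$.

Since $P_i\to W_i$ is finite, $-E$ is ample on the fibres of $\widetilde P_i\to W_i$. These map finitely onto the fibres of $\psi$, so $-D$ is $\psi$-ample. Hence $\psi$ is projective, and so is $\varphi$.

\subsection*{Step 5: the choice of $k$}
Write $\varphi_k\colon Y_k\to X$ for the morphism just constructed from $k$. Let $Z_k\subset X$ be the closed analytic set of points whose fibre has positive dimension. As $X$ is normal, $\varphi_k$ is an isomorphism over $X\setminus Z_k$. Thus
\[
X_k\subset X\setminus Z_k\subset X_{\orb}.
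\]
Since $X_{\orb}=\bigcup_kX_k$, we get $X\setminus X_{\orb}=\bigcap_kZ_k$. In a compact complex space, an intersection of closed analytic sets equals a finite subintersection. So finitely many of the sets $X\setminus Z_k$ cover $X_{\orb}$.

Each of these sets is isomorphic to an open subset of the compact space $Y_k$, which is covered by finitely many charts $B/G$. Let $m$ be a common multiple of the orders of the finitely many groups $G$ that occur. Then $X_m=X_{\orb}$, and $\varphi_m$ proves Theorem~\ref{main}. \qed

\begin{remark}
The construction also gives the two supplementary properties obtained in \cite{KO}.

First, there is an effective Cartier divisor $H$ on $Y$, lying over $X\setminus X_{\orb}$, such that $-H$ is $\varphi$-ample. Take $H=D+a\,\psi^*D'$, where $D'$ is defined by $\cI\cdot\cO_{X'}$ and $a\gg0$.

Second, every isomorphism $\alpha$ between open subsets of $X$ lifts to $Y$. Indeed, $\alpha$ lifts to the normalization and preserves $\cI$, so it lifts to $X'$. It carries $P_f$ to $P_{\alpha_*f}$. By Lemma~\ref{unique} it is therefore locally covered by equivariant isomorphisms between open subsets of $P$. These lift to $\widetilde P$, descend to $Y$, and glue as in Step 3.
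\end{remark}

\begin{thebibliography}{SGA1}

\bibitem[BM97]{BM} E.~Bierstone and P.~D.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[BM99]{BM2} E.~Bierstone and P.~D.~Milman, \emph{Resolution of singularities}, in: Several Complex Variables, MSRI Publ. \textbf{37}, Cambridge Univ. Press, 1999. Numbering as in arXiv:alg-geom/9709028.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. \textbf{119} (1995), 361--398.

\bibitem[Ca]{Ca} H.~Cartan, \emph{Quotient d'un espace analytique par un groupe d'automorphismes}, in: Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 90--102.

\bibitem[GKZ]{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

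\bibitem[GR]{GR} H.~Grauert and R.~Remmert, \emph{Coherent Analytic Sheaves}, Springer, 1984.

\bibitem[Jo]{Jo} J.-P.~Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. \textbf{90} (1991), 117--263.

\bibitem[KO]{KO} J.~Koll\'ar and W.~Ou, \emph{Orbifold modifications of complex analytic spaces}, arXiv:2512.20708 (2025).

\bibitem[LT]{LT} C.~Li and G.~Tian, \emph{Orbifold regularity of weak K\"ahler--Einstein metrics}, in: Advances in Complex Geometry, Contemp. Math. \textbf{735}, Amer. Math. Soc., 2019, 169--178.

\bibitem[Na]{Na} N.~Nakayama, \emph{The lower semi-continuity of the plurigenera of complex varieties}, in: Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 551--590.

\bibitem[Ou]{Ou} W.~Ou, \emph{Orbifold modifications of complex analytic varieties}, arXiv:2401.07273 (2024).

\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

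\end{thebibliography}

\end{document}
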